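\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\RA}{\mathrm{Res}_{\A_0,\ldots,\A_n}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\ins}{\mathrm{ins}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Sparse resultants in positive characteristic]
{On sparse resultants and root counts in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
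We prove a min--max formula for the multiplicity with which generic members of
several linear systems meet on a variety of characteristic $p$. We then compute
the number of distinct roots of a general sparse system, and so obtain the sharp
form of Bernstein's bound for distinct roots in characteristic $p$. Finally, we
factor every sparse resultant modulo every prime. The reduction is a power of an
absolutely irreducible polynomial, which is another sparse resultant evaluated
at Frobenius powers of the variables. The exponent is the $p$-part of a greatest
common divisor of determinants.
\end{abstract}

\maketitle

\noindent{\small\textsc{Keywords.} Sparse resultants, mixed volume, positive
characteristic, inseparability, Bertini theorems, Frobenius twists.}

\section{Introduction}

Fix $n\geq1$. To a finite set $\A_i=\{a_{i0},\ldots,a_{im_i}\}\subset\Z^n$ with
$m_i\geq1$ we attach a group of variables $X_i=(x_{i0},\ldots,x_{im_i})$ and the
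Laurent polynomial
\[
F_i(t):=\sum_{j=0}^{m_i}x_{ij}\,t^{a_{ij}},\qquad t=(t_1,\ldots,t_n).
\]
Translating $\A_i$ does not affect the zeros of $F_i$ in the torus, so we always
take $a_{i0}=0$. We write $L_i$ for the subgroup of $\Z^n$ generated by $\A_i$,
and $L_J:=\sum_{i\in J}L_i$.

Suppose that $n+1$ such sets $\A_0,\ldots,\A_n$ satisfy $\rk L_J\geq|J|$ for
every proper subset $J$ of $\{0,\ldots,n\}$. The complex coefficients for which
$F_0,\ldots,F_n$ have a common zero in $(\C^*)^n$ are then dense in a
hypersurface defined over $\Q$. Its equation, taken irreducible in
$\Z[X_0,\ldots,X_n]$, is the \emph{sparse resultant} $\RA$. This polynomial is
unchanged if $\Z^n$ is replaced by $L_0+\cdots+L_n$. We call the family
\emph{essential} if it satisfies the above inequalities and
$L_0+\cdots+L_n=\Z^n$. Every nonconstant sparse resultant comes from an essential
family \cite[Section 1]{Stu}. We refer to \cite{GKZ,PS,DS} for the general theory
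and to \cite{CEK} for a recent survey.

For $n$ sets, let $\MV(\A_1,\ldots,\A_n)$ be the mixed volume of their convex
hulls, normalized to be $1$ on $n$ copies of the standard simplex. It is positive
exactly when one can choose linearly independent vectors $b_i\in\A_i$. Two
classical results will be used.

\begin{theorem}\label{known}
\leavevmode
\begin{itemize}
\item \textup{(\cite{Ber}; see \cite{Roj,Mon} for arbitrary characteristic.)}
Over an algebraically closed field $k$, a system $F_1=\cdots=F_n=0$ has at most
$\MV(\A_1,\ldots,\A_n)$ isolated roots in $(k^*)^n$, counted with multiplicity.
For general coefficients all the roots are isolated and equality holds.
\item \textup{(\cite[Corollary 3.1]{Stu}.)} The coefficients of $\RA$ at the
vertices of its Newton polytope are $\pm1$.
\end{itemize}
\end{theorem}

In characteristic zero the roots of a general system are simple, and the
resultant is absolutely irreducible. Both statements fail in characteristic $p$.
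For instance, take $n=2$ and
\[
F_0=x_{00}+x_{01}t_1+x_{02}t_2,\qquad
F_i=x_{i0}+x_{i1}t_1^2+x_{i2}t_2^2\quad(i=1,2).
\]
The supports form an essential family. If $(D_0,D_1,D_2)$ is the cross product of
$X_1$ and $X_2$, and $y_j:=x_{0j}^2D_j$, then
\[
\pm\Res_{\A_0,\A_1,\A_2}=y_0^2+y_1^2+y_2^2-2y_0y_1-2y_0y_2-2y_1y_2,
\]
which is a square modulo $2$. Likewise, the system $F_0=F_1=0$ has mixed volume
$2$, but only one root in characteristic $2$.

The resultant of dense forms does stay absolutely irreducible modulo every prime
\cite{Jou}. For a single linear system without fixed components and not composite
with a pencil, Zariski's version of Bertini's theorem says that the generic
member is $p^e$ times a prime divisor \cite{Zar}. For several linear systems,
Osserman and Trager \cite{OT} observed that multigraded Cayley--Chow forms can
acquire multiplicities in positive characteristic. For sparse systems, Zhizhin
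\cite{Zhi} counted the irreducible components of a generic complete intersection
of positive dimension in any characteristic. We are not aware of an earlier
formula for the multiplicities, for the number of distinct roots, or for the
factorization of $\RA$ modulo $p$.

In this paper we solve these three problems, for all supports and all primes. The
answers depend on one integer.

\begin{definition}
For a family of $r$ supports in $\Z^n$, consider all the $r\times n$ matrices
whose $i$th row belongs to the $i$th support. We denote by $\delta$ the greatest
common divisor of all their minors of order $\min(r,n)$. If $\delta\neq0$, then
$\delta_p$ is the largest power of $p$ dividing $\delta$.
\end{definition}

By multilinearity, the $i$th row may equally well range over $L_i$. In the example
above, $\delta=2$.

In Section \ref{sec:gen} we work with arbitrary linear systems on an arbitrary
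variety. Theorem \ref{minmax} computes the inseparability degree of their generic
intersection, both as a minimum and as a maximum. In Section \ref{sec:roots} we
return to the torus. We show in Theorem \ref{roots} that a square system has at
most $\MV/\delta_p$ distinct isolated roots, and that a general one has exactly
this many. Section \ref{sec:res} is devoted to resultants. By Theorem \ref{main},
the reduction of $\RA$ modulo $p$ is, up to sign, the $\delta_p$th power of an
absolutely irreducible polynomial, and we identify this polynomial. In
particular, $\RA$ is irreducible modulo $p$ if and only if $p\nmid\delta$. Two
families of examples are computed in Section \ref{sec:ex}.

Our method is to raise each equation to its own power of $p$, and then to pass to
the smallest field that contains the new monomials. Separate Frobenius twists of
field generators were used by Lindstr\"om \cite{Lin}, and were developed by
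Bollen, Draisma and Pendavingh \cite{BDP} for algebraic matroids. Cartwright
\cite{Car} described the resulting valuated matroid through inseparability
degrees. In that language, the equality between the minimum and the maximum in
Theorem \ref{minmax} is a duality of the kind proved by Murota \cite{Mur}; we give
a direct proof. The passage from roots to resultants follows the Poisson product
formula \cite{PS,DS}.

Unless otherwise stated, $k$ is an algebraically closed field of characteristic
$p>0$, and $\N=\{0,1,2,\ldots\}$.

\section{The multiplicity of a generic intersection}\label{sec:gen}

Let $K$ be a finitely generated field of transcendence degree $n$ over $k$, and
let $S_i=\{v_{i1},\ldots,v_{im_i}\}$, $i=1,\ldots,r$, be nonempty finite subsets
of $K$. We denote by $x$ the set of variables $x_{ij}$ with $j\geq1$, and put
\[
G_i:=\sum_{j=1}^{m_i}x_{ij}v_{ij}\in K(x),\qquad E:=k(x,G_1,\ldots,G_r).
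\]
A \emph{transversal basis} is a transcendence basis $B=(g_i)_{i\in I}$ of $K/k$
such that $I\subset\{1,\ldots,r\}$ and $g_i\in S_i$. We write
$[\,\cdot:\cdot\,]_\ins$ for the inseparability degree of a finite extension.
For $\alpha\in\N^r$, set $|\alpha|:=\sum_i\alpha_i$ and
\[
K_\alpha:=k\bigl(v^{p^{\alpha_i}}:\ v\in S_i,\ 1\leq i\leq r\bigr),\qquad
\Phi(\alpha):=\frac{[K:K_\alpha]_\ins}{p^{|\alpha|}}.
\]
The extension $K/K_\alpha$ is finite as soon as a transversal basis exists.

\begin{theorem}\label{minmax}
Suppose that there is a transversal basis. Then $K(x)/E$ is finite, and
\[
[K(x):E]_\ins=\min_B\,[K:k(B)]_\ins=\max_{\alpha\in\N^r}\Phi(\alpha),
\]
where $B$ runs over the transversal bases.
\end{theorem}

Before proving it, we recall some facts about separability (see
\cite[\S\S25--26]{Mat} and \cite[Chapter VIII, \S\S4--5]{Lang}).
\begin{enumerate}
\item[(a)] Let $L/k$ be finitely generated of transcendence degree $n$. Then
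$\dim_L\Omega_{L/k}=n$. If the differentials of the elements of $S\subset L$ span
a subspace of dimension $d$, then $[L:L^p(S)]=p^{n-d}$. In particular,
$[L:L^p]=p^n$.
\item[(b)] A finitely generated extension $L/F$ is finite and separable if and
only if $\Omega_{L/F}=0$.
\item[(c)] If $F(g_1,\ldots,g_r)$ is contained in a separably generated extension
of $F$, then some subset of $\{g_1,\ldots,g_r\}$ is a separating transcendence
basis of $F(g_1,\ldots,g_r)/F$.
\end{enumerate}
We also need the theorem of Rado, in the form given to it by Perfect.

\begin{theorem}[{see \cite[Section 11.2]{Oxl}}]\label{rado}
Let $U_1,\ldots,U_r$ be finite subsets of a vector space, and let $d(J)$ be the
dimension of the span of $\bigcup_{j\in J}U_j$. Call $I\subset\{1,\ldots,r\}$
independent if there are linearly independent vectors $u_i\in U_i$, $i\in I$.
Then $I$ is independent if and only if $d(J)\geq|J|$ for all $J\subset I$. All
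the maximal independent sets have the same cardinality, namely
$\min_J\bigl(d(J)+r-|J|\bigr)$, where $J$ runs over the subsets of
$\{1,\ldots,r\}$.
\end{theorem}

The proof of Theorem \ref{minmax} rests on two lemmas.

\begin{lemma}\label{weak}
Let $F$ be either $k$ or $k(x)$. Let $|I|=n$, and let $g_i\in F(S_i)$, $i\in I$,
be algebraically independent over $F$. For every $\alpha\in\N^r$,
\[
[FK:F(g_i:i\in I)]_\ins\geq\Phi(\alpha).
\]
Equality holds if $\alpha_i=0$ for all $i\notin I$ and $FK_\alpha$ is separable
over $F(g_i^{p^{\alpha_i}}:i\in I)$.
\end{lemma}

\begin{proof}
Put $P:=F(g_i:i\in I)$ and $P':=F(g_i^{p^{\alpha_i}}:i\in I)$. The extension
$P/P'$ is purely inseparable of degree $p^{\sum_{i\in I}\alpha_i}$, and
$P'\subset FK_\alpha$. Adjoining independent variables does not change
inseparability degrees, so $[FK:FK_\alpha]_\ins=[K:K_\alpha]_\ins$. Computing
$[FK:P']_\ins$ through $P$ and through $FK_\alpha$, we get
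\[
[FK:P]_\ins\;p^{\sum_{i\in I}\alpha_i}
=[K:K_\alpha]_\ins\,[FK_\alpha:P']_\ins .
\]
Both assertions follow.
\end{proof}

The values of $\Phi$ are integral powers of $p$. If a transversal basis exists,
they are bounded above by Lemma \ref{weak}, so the maximum is attained. We call
$\alpha$ \emph{optimal} if it maximizes $\Phi$.

\begin{lemma}\label{strong}
Let $\alpha$ be optimal. There are a set $I$ of $n$ indices, containing every $i$
with $\alpha_i>0$, and elements $g_i\in S_i$, $i\in I$, such that the
differentials of the $g_i^{p^{\alpha_i}}$ form a basis of $\Omega_{K_\alpha/k}$.
\end{lemma}

\begin{proof}
Let $U_i\subset\Omega_{K_\alpha/k}$ be the set of differentials of the elements
$v^{p^{\alpha_i}}\in K_\alpha$, $v\in S_i$, and define $d(J)$ as in Theorem
\ref{rado}. Write $e_J\in\N^r$ for the indicator vector of $J$, and $J^c$ for the
complement of $J$. Since $k$ is perfect,
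\[
K_{\alpha+e_{J^c}}=K_\alpha^{\,p}\bigl(v^{p^{\alpha_j}}:\ v\in S_j,\ j\in J\bigr).
\]
By (a), $K_\alpha$ is purely inseparable of degree $p^{n-d(J)}$ over this field.
Hence
\begin{equation}\label{step}
[K:K_{\alpha+e_{J^c}}]_\ins=p^{\,n-d(J)}\,[K:K_\alpha]_\ins ,
\end{equation}
and $\Phi(\alpha+e_{J^c})=p^{\,n-d(J)-(r-|J|)}\Phi(\alpha)$. As $\alpha$ is optimal,
\begin{equation}\label{cond1}
d(J)+r-|J|\geq n\qquad\text{for every }J.
\end{equation}

Now let $I_0:=\{i:\alpha_i>0\}$ and $J\subset I_0$. Then $\beta:=\alpha-e_J$ lies
in $\N^r$, and $K_\beta^{\,p}=K_{\alpha+e_{J^c}}$. Since
$[K_\beta:K_\beta^{\,p}]=p^n$, equation \eqref{step} gives
$[K:K_\beta]_\ins=p^{-d(J)}[K:K_\alpha]_\ins$. Thus
$\Phi(\beta)=p^{|J|-d(J)}\Phi(\alpha)$, and so
\begin{equation}\label{cond2}
d(J)\geq|J|\qquad\text{for every }J\subset I_0.
\end{equation}

By Theorem \ref{rado} and \eqref{cond2}, the set $I_0$ is independent. Let $I$ be
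a maximal independent set containing it. Then $|I|\geq n$ by \eqref{cond1}, and
$|I|\leq n$ because $\Omega_{K_\alpha/k}$ has dimension $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minmax}]
Choose an optimal $\alpha$, and take $I$ and $B=(g_i)_{i\in I}$ from Lemma
\ref{strong}. By (b), $K_\alpha$ is finite and separable over
$k(g_i^{p^{\alpha_i}}:i\in I)$. Therefore $B$ is a transversal basis, and Lemma
\ref{weak} with $F=k$ gives $[K:k(B)]_\ins=\Phi(\alpha)$. The same lemma gives
$[K:k(B')]_\ins\geq\Phi(\alpha)$ for every transversal basis $B'$. So the minimum
equals the maximum.

We turn to $E$. The elements
\[
H_i:=G_i^{p^{\alpha_i}}=\sum_{j\geq1}x_{ij}^{p^{\alpha_i}}v_{ij}^{p^{\alpha_i}}
\]
belong to $K_\alpha(x)$. Consider their differentials in
\[
\Omega_{K_\alpha(x)/k(x)}=\Omega_{K_\alpha/k}\otimes_{K_\alpha}K_\alpha(x).
\]
When $\bigwedge_{i\in I}dH_i$ is expanded, different choices of one term from each
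$H_i$ give different monomials in $x$. One of the coefficients is
$\bigwedge_{i\in I}d(g_i^{p^{\alpha_i}})\neq0$. Hence the $dH_i$, $i\in I$, form a
basis, and $K_\alpha(x)$ is finite and separable over $k(x,H_i:i\in I)$ by (b).
It follows that the $G_i$, $i\in I$, are algebraically independent over $k(x)$,
and that $K(x)/E$ is finite. The equality case of Lemma \ref{weak}, with $F=k(x)$,
yields
\[
[K(x):E]_\ins\leq[K(x):k(x,G_i:i\in I)]_\ins=\Phi(\alpha).
\]

For the opposite inequality, note that $K(x)$ is separably generated over $k(x)$,
because $K$ is so over the perfect field $k$. By (c), there is a set $I'$ of $n$
indices such that $(G_i)_{i\in I'}$ is a separating transcendence basis of
$E/k(x)$. Using Lemma \ref{weak} once more,
\[
[K(x):E]_\ins=[K(x):k(x,G_i:i\in I')]_\ins\geq\Phi(\alpha).\qedhere
\]
\end{proof}

The proof also shows how to find an optimal vector. Start from $\alpha=0$. If
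\eqref{cond1} or \eqref{cond2} fails for some $J$, replace $\alpha$ by
$\alpha+e_{J^c}$ or by $\alpha-e_J$, respectively. Each step multiplies $\Phi$ by
at least $p$. When both conditions hold, the argument above produces a transversal
basis with $[K:k(B)]_\ins=\Phi(\alpha)$, so $\alpha$ is optimal.

Let us now interpret the theorem geometrically. Let $V\subset\Aff^m$ be a smooth,
irreducible, locally closed subvariety with function field $K$, on which all the
$v_{ij}$ are regular. Let $\Aff^N$ be the space of all the coefficients
$x_{ij}$, including the $x_{i0}$, and put
\[
W:=\{x_{i0}+G_i=0,\ i=1,\ldots,r\}\subset V\times\Aff^N .
\]
Solving for the $x_{i0}$, we see that $W$ is irreducible with function field
$K(x)$. If $\pi:W\to\Aff^N$ is the projection, then $E$ is the function field of
the closure of $\pi(W)$.

\begin{corollary}\label{bertini}
Let $r\leq n$, and suppose that there are algebraically independent elements
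$g_i\in S_i$, $i=1,\ldots,r$. Then $\pi$ is dominant, and every irreducible
component of its geometric generic fibre has multiplicity
\[
\min\,[K:k(g_1,\ldots,g_r,z_{r+1},\ldots,z_n)]_\ins .
\]
The minimum is over the transcendence bases in which $g_i\in S_i$ and the $z_j$
are coordinate functions of $\Aff^m$. If $r=n$, this is also the multiplicity of
each point of $\pi^{-1}(c)$, for general $c\in k^N$.
\end{corollary}

\begin{proof}
First let $r=n$. By Theorem \ref{minmax}, $\pi$ is generically finite and
dominant. Over a dense open subset of $\Aff^N$, it is a finite, flat, purely
inseparable map of degree $[K(x):E]_\ins$ followed by a finite \'etale map. Each
point of a geometric fibre over this open set therefore has multiplicity
$[K(x):E]_\ins$, and Theorem \ref{minmax} gives the value.

If $r<n$, let each of $S_{r+1},\ldots,S_n$ be the set of coordinate functions.
These generate $K$, so the enlarged family has a transversal basis and the first
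case applies to it. In particular, the original map $\pi$ is dominant. Its
geometric generic fibre $Y$ has pure dimension $n-r$ and is cut out by $r$
equations in a smooth variety, so it is Cohen--Macaulay. The new equations define
$n-r$ generic hyperplanes. Their intersection meets every component of
$Y_{\mathrm{red}}$, and does so transversally at smooth points of
$Y_{\mathrm{red}}$; for hyperplane sections this holds in every characteristic.
Since $Y$ is Cohen--Macaulay, the length of the intersection with $Y$ at such a
point is the multiplicity of the component through it
\cite[Theorems 14.7 and 17.11]{Mat}. The first case computes this length.
\end{proof}

Theorem \ref{minmax} also applies to the multigraded Cayley--Chow forms of
\cite{OT}. There $V$ is an open subset of a subvariety of a product of projective
spaces, $r=n+1$, and each $S_i$ is the set of affine coordinates of one of the
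factors. The multiplicity of the form is the degree of $\pi$ onto its image, and
the theorem gives the inseparable part of this degree.

\section{The number of roots of a sparse system}\label{sec:roots}

From now on $V$ is the torus $T:=(k^*)^n$, so that $K=k(t_1,\ldots,t_n)$, and
$S_i:=\{t^{a_{ij}}:j\geq1\}$. Then $x_{i0}+G_i=F_i$.

Suppose that there are $r\geq n$ supports and that $\delta\neq0$. For
$\alpha\in\N^r$, the subgroup $\sum_ip^{\alpha_i}L_i$ has finite index in $\Z^n$.
Let $\Lambda_\alpha$ be the smallest subgroup containing it whose index is a power
of $p$. We write $\MV_\alpha$ for the mixed volume normalized with respect to
$\Lambda_\alpha$, that is, $\MV_\alpha=\MV/[\Z^n:\Lambda_\alpha]$.

\begin{theorem}\label{roots}
Suppose that $M:=\MV(\A_1,\ldots,\A_n)$ is positive.
\begin{enumerate}
\item For any coefficients in $k$, the multiplicity of each isolated root of
$F_1=\cdots=F_n=0$ in $T$ is divisible by $\delta_p$. Hence there are at most
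$M/\delta_p$ distinct isolated roots.
\item For general coefficients there are exactly $M/\delta_p$ distinct roots, each
of multiplicity $\delta_p$.
\item We have
\[
\frac{M}{\delta_p}=\min_{\alpha\in\N^n}
\MV_\alpha(p^{\alpha_1}\A_1,\ldots,p^{\alpha_n}\A_n).
\]
\end{enumerate}
\end{theorem}

To prove it, we first restate Theorem \ref{minmax} in terms of lattices.

\begin{lemma}\label{toric}
If $r\geq n$ and $\delta\neq0$, then
$\Phi(\alpha)=[\Z^n:\Lambda_\alpha]/p^{|\alpha|}$ and
\[
[K(x):E]_\ins=\delta_p=\max_{\alpha\in\N^r}\frac{[\Z^n:\Lambda_\alpha]}{p^{|\alpha|}} .
\]
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Z^n$ have finite index. After a monomial change of variables,
$k(t^a:a\in\Lambda)=k(t_1^{d_1},\ldots,t_n^{d_n})$, where
$d_1\cdots d_n=[\Z^n:\Lambda]$. So the inseparability degree of $K$ over this
field is the largest power of $p$ dividing $[\Z^n:\Lambda]$. Taking
$\Lambda=\sum_ip^{\alpha_i}L_i$ gives the formula for $\Phi$.

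A transversal basis is a family $(t^{b_i})_{i\in I}$ with $|I|=n$, $b_i\in\A_i$
and $\det(b_i)\neq0$. The inseparability degree of $K$ over the field that it
generates is the $p$-part of this determinant. The least of these $p$-parts is
$\delta_p$, and we conclude by Theorem \ref{minmax}.
\end{proof}

For every $\alpha$, the inclusion $\Lambda_\alpha\subset\Z^n$ induces a map of tori
\[
\varphi_\alpha:T\longrightarrow T_\alpha:=\Spec k[\Lambda_\alpha].
\]
It is finite and flat of degree $[\Z^n:\Lambda_\alpha]$, and it is bijective on
points because this degree is a power of $p$. For coefficients in $k$,
\begin{equation}\label{twist}
F_i^{p^{\alpha_i}}=\sum_jx_{ij}^{p^{\alpha_i}}\,t^{p^{\alpha_i}a_{ij}}
=\varphi_\alpha^*\widetilde F_i,
\end{equation}
where $\widetilde F_i$ is a Laurent polynomial on $T_\alpha$ with support in
$p^{\alpha_i}\A_i$.

\begin{proof}[Proof of Theorem \ref{roots}]
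Since $M>0$, we have $\delta\neq0$. Let $\alpha$ be optimal, and let $\xi\in T$ be
an isolated root of multiplicity $\mu$. Then $\varphi_\alpha(\xi)$ is an isolated
root of $\widetilde F_1=\cdots=\widetilde F_n=0$; call its multiplicity
$\widetilde\mu$. We compute the length of
\[
\mathcal O_{T,\xi}\big/\bigl(F_1^{p^{\alpha_1}},\ldots,F_n^{p^{\alpha_n}}\bigr)
\]
in two ways. It is $p^{|\alpha|}\mu$, because the $F_i$ form a regular sequence in
$\mathcal O_{T,\xi}$. It is also $[\Z^n:\Lambda_\alpha]\,\widetilde\mu$, by
\eqref{twist} and the properties of $\varphi_\alpha$. Lemma \ref{toric} now gives
$\mu=\delta_p\,\widetilde\mu$. Together with Theorem \ref{known}, this proves (1).

By Corollary \ref{bertini} and Lemma \ref{toric}, each root of a general system
has multiplicity $\delta_p$. The multiplicities add up to $M$, which proves (2).
Finally, by multilinearity of the mixed volume,
\[
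\MV_\alpha(p^{\alpha_1}\A_1,\ldots,p^{\alpha_n}\A_n)
=\frac{p^{|\alpha|}M}{[\Z^n:\Lambda_\alpha]},
\]
and (3) follows from Lemma \ref{toric}.
\end{proof}

Part (3) transfers statements about mixed volumes to characteristic $p$. Write
$\nu(\A_1,\ldots,\A_n)$ for the number of distinct roots in $T$ of a general
system, and $\overline L_J$ for the image of $L_J$ in $\F_p^{\,n}$.

\begin{corollary}
Suppose that $\MV(\A_1,\ldots,\A_n)>0$.
\begin{enumerate}
\item The roots of a general system are simple if and only if
$\dim\overline L_J\geq|J|$ for every $J$.
\item A general system has a single root if and only if, for some $\alpha$, the
family $(p^{\alpha_i}\A_i)$ has mixed volume one in the lattice $\Lambda_\alpha$.
\item If $n\geq2$, then
\[
\nu(\A_1,\A_2,\A_3,\ldots)^2\geq\nu(\A_1,\A_1,\A_3,\ldots)\,\nu(\A_2,\A_2,\A_3,\ldots).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $p\nmid\delta$ exactly when there are vectors $b_i\in\A_i$ that are
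linearly independent modulo $p$. So (1) follows from Theorems \ref{roots}(2) and
\ref{rado}. Assertion (2) follows from parts (2) and (3) of Theorem \ref{roots}.

For (3), let $\alpha$ be optimal for $\A_1,\ldots,\A_n$, and put
$\mathcal B_i:=p^{\alpha_i}\A_i$. The left-hand side equals
$\MV_\alpha(\mathcal B_1,\mathcal B_2,\mathcal B_3,\ldots)^2$. By the
Alexandrov--Fenchel inequality, this is at least
\[
\MV_\alpha(\mathcal B_1,\mathcal B_1,\mathcal B_3,\ldots)\,
\MV_\alpha(\mathcal B_2,\mathcal B_2,\mathcal B_3,\ldots).
\]
For $i=1,2$, equation \eqref{twist} shows that $\varphi_\alpha$ maps the roots of
a general system with supports $\A_i,\A_i,\A_3,\ldots$ bijectively onto those of a
system with supports $\mathcal B_i,\mathcal B_i,\mathcal B_3,\ldots$. By Theorem
\ref{known}, each of the two factors is at least the corresponding value of $\nu$.
\end{proof}

Families of mixed volume one were classified by Esterov and Gusev \cite{EG}, so
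(2) extends their classification of systems with a single solution to
characteristic $p$. We close this section with systems having fewer equations than
unknowns.

\begin{theorem}
Let $r\leq n$ and $\delta\neq0$. Over the algebraic closure of
$k(X_1,\ldots,X_r)$, every irreducible component of the subscheme
$F_1=\cdots=F_r=0$ of the torus has multiplicity $\delta_p$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{bertini} to $T\subset\Aff^n$. As in Lemma \ref{toric}, the
multiplicity is the least $p$-part of a nonzero determinant whose rows are vectors
$b_i\in\A_i$, $i=1,\ldots,r$, followed by $n-r$ standard basis vectors. Up to
sign, these determinants are the nonzero minors that define $\delta$.
\end{proof}

\section{Resultants are powers of resultants modulo $p$}\label{sec:res}

Let $\A_0,\ldots,\A_n$ be an essential family, and let $M_i$ be the mixed volume
of the $n$ supports other than $\A_i$. By Theorem \ref{rado}, applied over $\Q$,
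all the $M_i$ are positive and $\delta\neq0$.

Since the $L_i$ generate $\Z^n$, we have $\Lambda_\alpha=\sum_ip^{\alpha_i}L_i$
for every $\alpha\in\N^{n+1}$. So the family
$p^{\alpha_0}\A_0,\ldots,p^{\alpha_n}\A_n$ is essential in the lattice
$\Lambda_\alpha$. We denote its resultant by $\Res_\alpha$, and we write $X_i^q$
for $(x_{i0}^q,\ldots,x_{im_i}^q)$.

\begin{theorem}\label{main}
Let $p$ be a prime. There is an $\alpha\in\N^{n+1}$ such that
$[\Z^n:\Lambda_\alpha]=p^{|\alpha|}\delta_p$. For any such $\alpha$, the polynomial
\[
Q:=\Res_\alpha\bigl(X_0^{p^{\alpha_0}},\ldots,X_n^{p^{\alpha_n}}\bigr)
\]
is absolutely irreducible modulo $p$, and
\[
\RA\equiv\pm\,Q^{\,\delta_p}\pmod p .
\]
\end{theorem}

We need two lemmas. In both of them $k$ is algebraically closed of any
characteristic, zero included. The variety $W\subset T\times\Aff^N$, the map $\pi$
and the field $E$ are defined as in Section \ref{sec:gen}, with indices
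$i=0,\ldots,n$. Over $\C$ the first lemma is well known \cite{PS,DS}.

\begin{lemma}\label{degree}
The closure of $\pi(W)$ is a hypersurface, and $K(x)/E$ is finite and purely
inseparable. An irreducible equation $R\in k[X_0,\ldots,X_n]$ of this hypersurface
is homogeneous in $X_i$ of degree $M_i/[K(x):E]$, for every $i$.
\end{lemma}

\begin{proof}
Since $M_0>0$, Theorem \ref{known} shows that setting $x_{i0}=-G_i$ for $i\geq1$
embeds $\kappa:=k(X_1,\ldots,X_n)$ in $K(x)$, and that
$[\kappa(t_1,\ldots,t_n):\kappa]=M_0$. Put
$\kappa':=\kappa(x_{01},\ldots,x_{0m_0})$. Then $[K(x):\kappa']=M_0$ and
$E=\kappa'(G_0)$. So $\pi$ is generically finite onto its image, which has
dimension $N-1$.

Next we show that a general point of $\pi(W)$ has only one preimage. Suppose that
$\xi$ and $\xi\eta$ are common roots of $F_0,\ldots,F_n$, with $\eta\in T$ and
$\eta\neq1$. Let $J$ be the set of those $i$ for which $\eta^a=1$ for all
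$a\in L_i$. It is a proper subset of $\{0,\ldots,n\}$, because the $L_i$ generate
$\Z^n$. For fixed $J$, the pair $(\xi,\eta)$ varies in a set of dimension at most
$2n-\rk L_J$. Vanishing at both points imposes one linear condition on $X_i$ if
$i\in J$, and two independent ones if $i\notin J$. The coefficients of such
systems therefore lie in a set of dimension at most
\[
(2n-\rk L_J)+N-|J|-2(n+1-|J|)=N-2-(\rk L_J-|J|)\leq N-2 .
\]
Hence the separable degree of $K(x)/E$ is one.

By symmetry, it suffices to prove the last assertion for $i=0$. The characteristic
polynomial of $-G_0$ in the extension $K(x)/\kappa'$, written in the variable
$x_{00}$, is the Poisson product
\[
\prod_\xi F_0(\xi)\in\kappa[X_0].
\]
Here $\xi$ runs over the roots of $F_1=\cdots=F_n=0$ in the torus over an
algebraic closure of $\kappa$, repeated according to multiplicity. This product is
homogeneous of degree $M_0$ in $X_0$. It equals $P^{[K(x):E]}$, where $P$ is the
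minimal polynomial of $-G_0$ over $\kappa'$. By Gauss's lemma, $P$ is an
irreducible element of $\kappa[X_0]$, and it must be homogeneous of degree
$M_0/[K(x):E]$. Now $R$ vanishes at $x_{00}=-G_0$, so it is divisible by $P$, and
it is irreducible in $\kappa[X_0]$ too. Thus $R/P\in\kappa^*$.
\end{proof}

Taking $k=\C$, we recover the fact that $\RA$ is homogeneous of degree $M_i$ in
$X_i$.

\begin{lemma}\label{support}
The zero set of $\RA$ in $k^N$ is the closure of $\pi(W)$.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\prod_i\PP^{m_i}_\Z$ be the closure of the image of the
torus over $\Z$ under $t\mapsto\bigl((t^{a_{i0}}:\cdots:t^{a_{im_i}})\bigr)_i$. On
the standard chart given by indices $j_0,\ldots,j_n$, its coordinate ring is the
monoid ring
\[
\Z\bigl[t^{a_{ij}-a_{ij_i}}:\ 0\leq i\leq n,\ 0\leq j\leq m_i\bigr].
\]
Tensoring with $k$ gives the ring of the same monoid over $k$, which is a subring
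of $k[t_1^{\pm1},\ldots,t_n^{\pm1}]$. So the image of $T$ is dense in
$\mathcal X_k$.

Let $\mathcal W\subset\mathcal X\times\Aff^N_\Z$ be defined by
$\sum_jx_{ij}z_{ij}=0$, $i=0,\ldots,n$, where the $z_{ij}$ are the homogeneous
coordinates of $\PP^{m_i}$. This is a vector bundle over $\mathcal X$. Hence
$\mathcal W$ is irreducible, and the image of $W$ is dense in $\mathcal W_k$.
Since $\mathcal X$ is proper, the projection $\mathcal Z$ of $\mathcal W$ to
$\Aff^N_\Z$ is closed and irreducible, and its fibre over $k$ is the closure of
$\pi(W)$.

The zero locus of $\RA$ in $\Aff^N_\Z$ is also closed and irreducible, because
$\RA$ is a prime element of $\Z[X_0,\ldots,X_n]$. By the definition of the
resultant, it has the same fibre over $\C$ as $\mathcal Z$. The two sets thus have
the same generic point, and they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k:=\overline\F_p$, and let $R$ be as in Lemma \ref{degree}. The existence of
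$\alpha$ is part of Lemma \ref{toric}. By Lemmas \ref{toric} and \ref{degree},
$[K(x):E]=\delta_p$, so
\[
\deg_{X_i}R=M_i/\delta_p\qquad(i=0,\ldots,n).
\]
The reduction of $\RA$ is nonzero, as $\RA$ is primitive. By Lemma \ref{support},
it is a constant times a power of $R$. It is homogeneous of degree $M_0$ in $X_0$,
so the exponent is $\delta_p$.

The reduction of $Q$ is nonzero for the same reason. If the $F_i$ have a common
root $\xi\in T$, then the polynomials $\widetilde F_i$ of \eqref{twist} vanish at
$\varphi_\alpha(\xi)$. Their coefficients are the $X_i^{p^{\alpha_i}}$. Applying
Lemma \ref{support} to $\Res_\alpha$, we see that $Q$ vanishes on $\pi(W)$, so $R$
divides $Q$ modulo $p$. On the other hand, $Q$ is homogeneous in $X_i$ of degree
\[
p^{\alpha_i}\cdot\frac{p^{|\alpha|-\alpha_i}M_i}{[\Z^n:\Lambda_\alpha]}
=\frac{M_i}{\delta_p}=\deg_{X_i}R
\]
for every $i$. Hence the reduction of $Q$ is a constant multiple of $R$. It is
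therefore absolutely irreducible, and $\RA\equiv c\,Q^{\delta_p}\pmod p$ for some
$c\in\F_p^*$. By Theorem \ref{known}, the leading coefficients of $\RA$ and of $Q$
in a lexicographic order are $\pm1$. So $c=\pm1$.
\end{proof}

\begin{corollary}\label{irred}
For an essential family and a prime $p$, the following are equivalent.
\begin{enumerate}
\item $\RA$ is irreducible over $\F_p$.
\item $\RA$ is irreducible over $\overline\F_p$.
\item On the resultant hypersurface in characteristic $p$, the common root of a
general system is a rational function of the coefficients.
\item $p$ does not divide $\delta$.
\item $\dim\overline L_J\geq|J|-1$ for every $J\subset\{0,\ldots,n\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the equivalence of (1), (2) and (4). Condition (3) means
that $K(x)=E$, and we have seen that $[K(x):E]=\delta_p$. Condition (4) says that
one can choose, from $n$ different supports, vectors that are linearly independent
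modulo $p$. By Theorem \ref{rado}, this happens if and only if
$\dim\overline L_J+(n+1)-|J|\geq n$ for every $J$, which is (5).
\end{proof}

If $n$ of the groups $L_i$ are equal to $\Z^n$, then $\delta=1$. This covers the
resultants of dense forms and all the unmixed resultants.

\section{Two families of examples}\label{sec:ex}

Consider first an essential family in which $F_1,\ldots,F_n$ are binomials, say
$\A_i=\{0,b_i\}$. Let $\Gamma:=\Z^n/(\Z b_1+\cdots+\Z b_n)$, and let $e$ be the
exponent of this finite group.

\begin{theorem}
For such a family, $\delta=|\Gamma|/e$. In particular, $\RA$ is irreducible modulo
$p$ if and only if the $p$-primary part of $\Gamma$ is cyclic.
\end{theorem}

\begin{proof}
Write each $u\in L_0$ as $\sum_iu_ib_i$ with $u_i\in\Q$. By Cramer's rule, $\delta$
generates the subgroup of $\Z$ spanned by $|\Gamma|$ and all the numbers
$|\Gamma|u_i$. Since $L_0$ maps onto $\Gamma$, the least common denominator of all
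the $u_i$ is $e$. Hence $\delta=|\Gamma|/e$, and Corollary \ref{irred} applies.
\end{proof}

For instance, let $n=3$, let $\A_0$ be the set of vertices of the standard simplex,
and take
\[
b_1=(1,0,0),\qquad b_2=(1,d,0),\qquad b_3=(1,0,d),
\]
with $d\geq1$. Then $\Gamma\cong(\Z/d\Z)^2$ and $\delta=d$. So every positive
integer occurs as $\delta$, even for families in which each $L_i$ is a direct
summand of $\Z^n$.

Our second family consists of the diagonal equations
\[
F_i=x_{i0}+x_{i1}t_1^{d_i}+\cdots+x_{in}t_n^{d_i},\qquad i=0,\ldots,n,
\]
where the $d_i$ are positive and $\gcd(d_0,\ldots,d_n)=1$. Here $L_i=d_i\Z^n$, so
\[
\delta=\gcd_{0\leq i\leq n}\ \prod_{j\neq i}d_j
=\frac{d_0\cdots d_n}{\operatorname{lcm}(d_0,\ldots,d_n)} .
\]
If $d_i=p^i$, then $\delta=p^{n(n-1)/2}$. The vector $\alpha_i=n-i$ gives
$\Lambda_\alpha=p^n\Z^n$ and satisfies the condition of Theorem \ref{main}. The
twisted equations are linear in $t_1^{p^n},\ldots,t_n^{p^n}$, so $\Res_\alpha$ is
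a determinant, and we obtain
\[
\RA\equiv\pm\Bigl(\det\bigl(x_{ij}^{\,p^{n-i}}\bigr)_{0\leq i,j\leq n}\Bigr)^{p^{n(n-1)/2}}
\pmod p .
\]

\end{document}
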